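\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,indentfirst,stmaryrd}
\usepackage[a4paper,margin=28mm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\Word}{\mathbf{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\range}[1]{\llbracket #1\rrbracket}
\newcommand{\tB}{\widetilde{\mathrm{B}}^{+}_{n+1}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Quat}{Quat}
\DeclareMathOperator{\Lo}{Lo}
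\DeclareMathOperator{\Up}{Up}
\DeclareMathOperator{\Bru}{Bru}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Itinerary strata of locally convex curves \\ as retracts of products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A locally convex curve in $\Spin_{n+1}$ leaves the open Bruhat cells only
finitely many times, and the list of cells it then meets is its itinerary.
Goulart and Saldanha proved that the curves with a given itinerary form a
contractible, globally collared submanifold of finite codimension.
We give a short proof of their theorem which treats all Sobolev classes $H^r$,
$r\ge1$, at once.

The upper unitriangular group preserves itineraries and acts simply
transitively on each open cell. Arcs chosen independently around the singular
points can therefore always be glued into a curve, and each stratum is a
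retract of a product of contractible spaces. The prerequisites are the Bruhat
decomposition and calculus in Hilbert space.
\end{abstract}

\section{Introduction}
\label{sect:intro}

Fix $n\ge2$, write $\range{n}=\{1,\ldots,n\}$ and let
$\Pi:\Spin_{n+1}\to\SO_{n+1}$ be the double cover. An absolutely continuous
map $\Gamma$ from an interval to $\Spin_{n+1}$ is \emph{locally convex} if,
almost everywhere,
\[
\Gamma^{-1}\Gamma'=\sum_{j\in\range{n}}\kappa_j\fa_j,\qquad \kappa_j>0,
\qquad\text{where}\quad \fa_j=e_{j+1}e_j^\top-e_je_{j+1}^\top .
\]
The basic examples are the Frenet frames of spherical curves $\gamma$ with
$\det(\gamma,\gamma',\ldots,\gamma^{(n)})>0$.
Let $r\ge1$ be an integer. As in \cite{GS1}, we say that $\Gamma$ is
\emph{of class $H^r$} if the functions $\xi_j=\kappa_j-1/\kappa_j$ belong to
the Sobolev space $H^{r-1}$, with $H^0=L^2$. These functions identify the set
of such curves on $[0,1]$ starting at $1$ with the Hilbert space
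$\bH=H^{r-1}([0,1];\RR^n)$. Let $\cL_n^{[H^r]}(q)\subset\bH$ be the subset
defined by $\Gamma(1)=q$.

Let $\tB\subset\Spin_{n+1}$ be the preimage of the group of signed permutation
matrices of determinant $1$. Forgetting signs gives a homomorphism
$\tB\to S_{n+1}$, with kernel $\Quat_{n+1}$; we say that $z$ \emph{lies over}
its image. Both $\acute a_j=\exp(\frac\pi2\fa_j)$ and
$\grave a_j=\acute a_j^{-1}$ lie over the transposition $a_j=(j,j+1)$.
If $\sigma=a_{j_1}\cdots a_{j_k}$ is a reduced word, so that $k=\inv(\sigma)$
is the number of inversions, then the elements
\[
\acute\sigma=\acute a_{j_1}\cdots\acute a_{j_k},\qquad
\grave\sigma=\grave a_{j_1}\cdots\grave a_{j_k},\qquad
\hat\sigma=\acute\sigma\grave\sigma^{-1}\in\Quat_{n+1}
\]
depend only on $\sigma$. The \emph{Bruhat cell} $\Bru_\sigma$ consists of the
$x\in\Spin_{n+1}$ such that $\Pi(x)=U_0\Pi(\acute\sigma)U_1$ with $U_0,U_1$
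upper triangular. These cells partition $\Spin_{n+1}$. The only open one is
$\Bru_\eta$, where $\eta$ is the permutation $j\mapsto n+2-j$.

Let $\Gamma\in\cL_n^{[H^r]}(q)$ for some $q\in\Quat_{n+1}$. Its
\emph{singular set}
$\sing(\Gamma)=\{t\in(0,1)\mid\Gamma(t)\notin\Bru_\eta\}$ is a finite set
$\{t_1<\cdots<t_\ell\}$ (see Section~\ref{sect:sing}). Its \emph{itinerary} is
the word $w=(\sigma_1,\ldots,\sigma_\ell)$ defined by
$\Gamma(t_i)\in\Bru_{\eta\sigma_i}$. Let $\Word_n$ be the set of all finite
words with letters in $S_{n+1}\smallsetminus\{e\}$. For $w\in\Word_n$, let
$\cL_n^{[H^r]}[w]$ be the set of curves with itinerary $w$, and put
\[
q_w=\acute\eta\,\hat\sigma_1\cdots\hat\sigma_\ell\,\acute\eta\in\Quat_{n+1},
\qquad
\dim(w)=\sum_{i\in\range{\ell}}(\inv(\sigma_i)-1).
\]
Finally, let $\BB^d\subset\RR^d$ be the open unit ball. A subset $M$ of a
manifold $X$ is a \emph{globally collared topological submanifold of
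codimension $d$} if there is an open embedding $M\times\BB^d\to X$ with
$(p,0)\mapsto p$. Its image is a \emph{tubular neighborhood} of $M$.

\begin{theo}[Goulart--Saldanha]
\label{theo:main}
Let $r\ge1$ and $w\in\Word_n$. Then $\cL_n^{[H^r]}[w]$ is a nonempty subset of
$\cL_n^{[H^r]}(q_w)$ with the following properties.
\begin{enumerate}
\item It is a contractible, globally collared topological submanifold of
codimension $\dim(w)$.
\item For $r\ge2$ it is an embedded $C^{r-1}$ submanifold of codimension
$\dim(w)$. For $r\ge3$ it has a tubular neighborhood fibred by normal balls.
\end{enumerate}
\end{theo}

This is the stratification theorem of \cite{GS1} (Theorem~2 and Lemma~6.6
there), with the case $r=2$ added.

The proof in \cite{GS1} cuts a curve at its singular points. The points
$\Gamma(t_i)$ constrain one another, since each must be accessible from the
previous one through a prescribed open cell. Sections~4 and~5 of that paper
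determine the accessibility sets by means of total positivity and induction on
reduced words. The argument also uses the contractibility of spaces of convex
curves and the adding of loops from \cite{SS}. For $r\ge3$ it is repeated with
jets, using a homotopy equivalence theorem from \cite{BST}.

We cut the curve \emph{between} its singular points, where there is no
constraint. An open cell is a copy of the unitriangular group. Up to
translation, a locally convex arc in it is just an $n$-tuple of positive
functions, and two such tuples can be interpolated with a cutoff function.
Each translation extends to a map of $\Spin_{n+1}$ which preserves local
convexity and every Bruhat cell. Hence arbitrary arcs through the prescribed
cells can be glued, from left to right, into a curve of itinerary $w$
(Lemma~\ref{lemma:glue}). This replaces all the tools listed in the previous
paragraph.

The topology of spaces of locally convex curves has been studied since the
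work of Little \cite{Little}. Their homotopy type was found in \cite{Saldanha}
for $n=2$, and in \cite{AGS} for $n=3$ by way of Theorem~\ref{theo:main} and
the dual CW complex of \cite{GScw}. To our knowledge, the only earlier proof
of Theorem~\ref{theo:main} is that of \cite{GS1} and of its preliminary version
\cite{GSold}. Our setting is borrowed from this literature: the action of the
triangular group is used in \cite{SS}, and the coordinates of
Section~\ref{sect:facts} come from \cite{GS0}. What is new is the retraction
in Lemma~\ref{lemma:glue}, and the short route to the theorem that it allows.
The few results of \cite{GS0,GS1} on curves that we need are credited and
proved where they occur.

Section~\ref{sect:facts} collects standard material.
Section~\ref{sect:sing} contains two lemmas on singular sets, and
Section~\ref{sect:arcs} deals with arcs through a single cell.
Theorem~\ref{theo:main} is proved in Section~\ref{sect:proof}, and
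Section~\ref{sect:final} contains some comments.

\section{Notations and facts}
\label{sect:facts}

\subsection{Bruhat cells and triangular coordinates}

Let $\Lo^1$ and $\Up^1$ be the lower and upper unitriangular groups of order
$n+1$. A matrix $M$ with $\det M>0$ factors uniquely as $M=\bQ(M)R$, with
$\bQ(M)\in\SO_{n+1}$ and $R$ upper triangular with positive diagonal. The group
$\Up^1$ acts on $\SO_{n+1}$ by $U\cdot Q=\bQ(UQ)$. As $\Up^1$ is simply
connected, the action lifts to $\Spin_{n+1}$. Likewise, $\bQ$ lifts to a map
$\bQ:\Lo^1\to\Spin_{n+1}$ with $\bQ(I)=1$. For $z\in\tB$ and $Z=\Pi(z)$, set
\[
\varphi_z(L)=z\,\bQ(L),\qquad \cU_z=\varphi_z[\Lo^1],\qquad
N_z=\Lo^1\cap\, Z^{-1}\Up^1Z .
\]
By the $LU$ decomposition, $\cU_z$ is open and $\varphi_z:\Lo^1\to\cU_z$ is a
diffeomorphism. We use the classical Bruhat decomposition \cite{Borel} in the
following form; see \cite{SS,GS0} for the lift to $\Spin_{n+1}$.

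\begin{fact}
\label{fact:bruhat}
Let $\rho\in S_{n+1}$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The connected components of $\Bru_\rho$ are the orbits
$\Bru_z=\Up^1\cdot z=\varphi_z[N_z]$, one for each $z$ lying over $\rho$.
\item We have $x\in\Bru_\eta$ if and only if all southwest minors of $\Pi(x)$
are nonzero.
\item If $\inv(\rho a_j)>\inv(\rho)$, then
$\Bru_\rho\Bru_{a_j}\subseteq\Bru_{\rho a_j}$.
\end{enumerate}
\end{fact}

The identity
\begin{equation}
\label{eq:equivariant}
(ZNZ^{-1})\cdot\varphi_z(L)=\varphi_z(NL),\qquad N\in N_z,\quad L\in\Lo^1,
\end{equation}
holds in $\SO_{n+1}$ by definition, and in $\Spin_{n+1}$ by connectedness.
If $y$ lies over $\eta$, conjugation by $\Pi(y)$ exchanges $\Lo^1$ and $\Up^1$.
Thus \emph{the open cell $\Bru_y$ equals $\cU_y$, and $\Up^1$ acts on it simply
transitively, by left translations in the coordinate $L$.}

For an absolutely continuous curve $M=QR$ with $Q=\bQ(M)$, we have
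\[
M^{-1}M'=R^{-1}(Q^{-1}Q')R+R^{-1}R'.
\]
So $Q$ is locally convex if and only if $M^{-1}M'$ has positive entries
$\beta_j$ on the subdiagonal and zeros below it, and in that case
\begin{equation}
\label{eq:kappabeta}
\kappa_j=\beta_j\,R_{j+1,j+1}/R_{j,j}.
\end{equation}
Taking $M=U\,\Pi(\Gamma)$, we see that the action of $\Up^1$ preserves local
convexity. Taking $M=L$, we see that $\varphi_z\circ L$ is locally convex if
and only if
\begin{equation}
\label{eq:ode}
L'=L\sum_{j\in\range{n}}\beta_j\fl_j,\qquad\beta_j>0,
\qquad\text{where}\quad\fl_j=e_{j+1}e_j^\top .
\end{equation}
In words, the derivative of column $j$ of $L$ is $\beta_j$ times column $j+1$.
We call $\beta=(\beta_1,\ldots,\beta_n)$ the \emph{coefficients} of the curve
in the chart $\varphi_z$.

Let $z$ lie over $\eta\sigma$, with $\sigma\neq e$, and write
$Ze_b=\pm e_{\pi(b)}$. Then $N_z\subset\Lo^1$ is defined by the vanishing of
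the entries $L_{a,b}$ with $a>b$ and $\pi(a)>\pi(b)$. There are
$\inv(\eta)-\inv(\eta\sigma)=\inv(\sigma)$ such entries. Since $\pi$ is not
decreasing, at least one of them has the form $L_{j+1,j}$. Fix one, call it
$g_z$, and collect the others in a vector $f_z$. We obtain a smooth submersion
\[
(f_z,g_z):\cU_z\to\RR^{\inv(\sigma)-1}\times\RR
\]
with zero set $\Bru_z$, as in Theorem~2 of \cite{GS0}. By \eqref{eq:ode}, every
locally convex curve $\Gamma$ in $\cU_z$ satisfies
\begin{equation}
\label{eq:increasing}
(g_z\circ\Gamma)'=\beta_j>0 .
\end{equation}

\subsection{Spaces of arcs}

From now on $r$ is fixed and omitted from the notation. An \emph{arc} is a
locally convex curve of class $H^r$ on a compact interval $J$. We have
$\kappa_j=\psi(\xi_j)$ and $1/\kappa_j=\psi(-\xi_j)$, where
\[
\psi(\xi)=\tfrac12\bigl(\xi+\sqrt{\xi^2+4}\,\bigr),\qquad
0<\psi'<1,\qquad 0<\psi''\le\tfrac14 .
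\]
Hence $\xi_j$ converges in $H^{r-1}$ if and only if both $\kappa_j$ and
$1/\kappa_j$ do. Let $\cK(J)$ be the space of positive $n$-tuples $\kappa$ with
$\kappa_j,1/\kappa_j\in H^{r-1}$, with this topology. The arcs on $J$ are
topologized by the bijection
$\Gamma\mapsto(\Gamma(t_0),\kappa)\in\Spin_{n+1}\times\cK(J)$.
The solution of a linear ODE with $H^{r-1}$ coefficients exists on all of $J$
and depends continuously, in $H^r$, on the data. So the choice of $t_0$ is
irrelevant, and convergent arcs converge uniformly. The following operations
are jointly continuous in their arguments, and we use this freely.
\begin{enumerate}
\item The action of $\Up^1$ on arcs, and the passage, in either direction,
between an arc in $\cU_z$ and the pair $(L(t_0),\beta)\in\Lo^1\times\cK(J)$.
Indeed, by \eqref{eq:kappabeta}, these multiply the functions involved by
positive functions which vary continuously in $H^r$.
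\item Reparametrization $(\Gamma,h)\mapsto\Gamma\circ h$, for smooth
$h:\tilde J\to J$ with $h'>0$, in the $C^\infty$ topology. Indeed, the operators
$u\mapsto u\circ h$ on $H^{r-1}$ are locally uniformly bounded, and $u\circ h$
is continuous in $h$ for the dense set of smooth $u$.
\item Interpolation
$(\chi,\kappa,\tilde\kappa)\mapsto(1-\chi)\kappa+\chi\tilde\kappa$ in $\cK(J)$,
for smooth $\chi:J\to[0,1]$. For $r=1$, the reciprocals are bounded by
$1/\kappa_j+1/\tilde\kappa_j$, and dominated convergence applies along
subsequences.
\end{enumerate}

\section{Singular sets}
\label{sect:sing}

The first lemma is Lemma~6.9 of \cite{GS1}. We prove it by differentiating
minors, a classical device in total positivity (compare \cite{Loewner}).
For $A\subseteq\range{n+1}$ with $k$ elements, let $\Sigma A$ be the sum of
these elements, and let $\Delta_A(L)$ be the minor of $L$ with rows $A$ and
columns $\range{k}$. Each southwest minor of $\Pi(\varphi_z(L))=ZLR^{-1}$ is a
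nonzero multiple of some $\Delta_A(L)$. Hence
\begin{equation}
\label{eq:criterion}
\Delta_A(L)\neq0\ \text{ for all }A
\quad\Longrightarrow\quad\varphi_z(L)\in\Bru_\eta .
\end{equation}

\begin{lemma}
\label{lemma:single}
If an arc $\Gamma:J\to\cU_z$ satisfies $\Gamma(t_0)\in\Bru_z$, then
$\Gamma(t)\in\Bru_\eta$ for all $t\neq t_0$.
\end{lemma}

\begin{proof}
Write $\Gamma=\varphi_z\circ L$. By \eqref{eq:equivariant} we may assume
$L(t_0)=I$. Fix a set $A$ of $k$ rows, and let $m_C(t)$ be the minor of $L(t)$
with rows $A$ and columns $C$. A \emph{move} turns $C$ into the set $C^j$ by
replacing an element $j\in C$, $j\le n$, with $j+1\notin C$. By \eqref{eq:ode},
\[
m_C'=\sum_{j}\beta_j\,m_{C^j},
\]
where the sum is over the possible moves. Also, $m_C(t_0)$ is $1$ for $C=A$ and
$0$ otherwise. Integrate, using descending induction on $\Sigma C$. If no
sequence of moves leads from $C$ to $A$, then $m_C\equiv0$. If some sequence
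does (possibly the empty one), then $m_C(t)$ has the sign of
$(t-t_0)^{\Sigma A-\Sigma C}$ for $t\ne t_0$. Every $A$ can be reached from
$\range{k}$, by moving the largest element first. Thus
\begin{equation}
\label{eq:signs}
\sign\Delta_A(L(t))=\bigl(\sign(t-t_0)\bigr)^{\Sigma A-\Sigma\range{k}},
\qquad t\neq t_0,
\end{equation}
and \eqref{eq:criterion} applies.
\end{proof}

In particular, singular sets have no accumulation points in $[0,1]$ and are
finite. The second lemma says that a small perturbation cannot remove a
singular point. It takes the place of Theorem~1 of \cite{GS1}. A bound like the
one in its proof is used for another purpose in Lemma~4.2 of that paper.

\begin{lemma}
\label{lemma:limit}
Let arcs $\Gamma_k:[a,b]\to\Bru_\eta$ converge to an arc $\Gamma$. If
$\Gamma(a)$ and $\Gamma(b)$ belong to $\Bru_\eta$, then so does $\Gamma(t)$ for
all $t\in[a,b]$.
\end{lemma}

\begin{proof}
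Passing to a subsequence, we may assume that all $\Gamma_k$ lie in the same
component $\Bru_y$ of $\Bru_\eta$, which then contains $\Gamma(a)$ and
$\Gamma(b)$. Write $\Gamma_k=\varphi_y\circ L_k$, so that $L_k(a)$ and $L_k(b)$
converge in $\Lo^1$. The curve $M_k(t)=L_k(a)^{-1}L_k(t)$ solves \eqref{eq:ode}
and starts at $I$. Going from the last column to the first, we see that its
entries are nonnegative and nondecreasing. They are therefore bounded by those
of the convergent sequence $M_k(b)$. So all $L_k(t)$ lie in one compact subset
of $\Lo^1$, and $\Gamma(t)\in\Bru_y$.
\end{proof}

\section{Arcs through one Bruhat cell}
\label{sect:arcs}

Let $z\in\tB$, and let $t_0$ be a point of $J$, possibly an endpoint.
Let $\cA(z;J,t_0)$ be the space of arcs $\Gamma$ on $J$ with
$\Gamma(t_0)\in\Bru_z$ and $\Gamma(t)\in\Bru_\eta$ for $t\neq t_0$.
No further condition is imposed at the ends of $J$.

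\begin{lemma}
\label{lemma:arcs}
The space $\cA(z;J,t_0)$ is nonempty and contractible.
\end{lemma}

\begin{proof}
Assume $t_0=0$, and let $\cA_0$ be the subspace defined by $\Gamma(0)=z$.
By \eqref{eq:equivariant}, the map $(N,\Gamma)\mapsto(ZNZ^{-1})\cdot\Gamma$ is
a homeomorphism $N_z\times\cA_0\to\cA(z;J,0)$. Since $N_z$ is an affine space,
it suffices to consider $\cA_0$.

Let $\cA_\delta$ be the set of all arcs on $J$ with $\Gamma(0)=z$ and
$\|\kappa\|^2_{L^2}\le\delta$. In the coordinate $\kappa$ it is nonempty and
convex, hence contractible. For small $\delta>0$ its elements are too short to
leave $\cU_z$, so $\cA_\delta\subseteq\cA_0$ by Lemma~\ref{lemma:single}.
For $\Gamma\in\cA_0$ and $0<s\le1$, the arc $t\mapsto\Gamma(st)$ belongs to
$\cA_0$. Its curvatures $s\kappa(st)$ have squared $L^2$ norm at most
$s\|\kappa\|_{L^2}^2$. Letting $s$ go linearly from $1$ to
$\min\{1,\delta/\|\kappa\|_{L^2}^2\}$ deforms $\cA_0$ into $\cA_\delta$.
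\end{proof}

We now identify the open cells containing the two halves of such an arc.
The result is Theorem~3 of \cite{GS0}, and originates in the chopping operation
of \cite{SS}.

\begin{lemma}
\label{lemma:sides}
Let $z$ lie over $\eta\sigma$. Every arc in $\cA(z;J,t_0)$ lies in
$\Bru_{z\acute\sigma^{-1}}$ for $t<t_0$, and in $\Bru_{z\grave\sigma^{-1}}$ for
$t>t_0$.
\end{lemma}

\begin{proof}
The spaces $\cA(z;[-1,0],0)$ and $\cA(z;[0,1],0)$ are connected. So the two
halves lie in open cells $\Bru_{z^-}$ and $\Bru_{z^+}$ which depend only on $z$.
We compute $z^\pm$ by induction on $\inv(\sigma)$. For $\sigma=e$ we have
$z^\pm=z$. Otherwise write $\sigma=\rho a_j$ with $\inv(\rho)<\inv(\sigma)$, and
set
\[
G(s,t)=\varphi_z\bigl((I+s\fl_j)\exp(t\fn)\bigr),\qquad
\fn=\fl_1+\cdots+\fl_n .
\]
Each $G(s,\cdot)$ is locally convex, and $G(s,0)=z\exp(\arctan(s)\fa_j)$.
By Fact~\ref{fact:bruhat}(c) we have $z\exp(\theta\fa_j)\in\Bru_{\eta\rho}$ for
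$0<|\theta|\le\pi/2$. Hence $G(s,0)$ lies in $\Bru_{z\acute a_j}$ for $s>0$ and
in $\Bru_{z\grave a_j}$ for $s<0$.

Left multiplication by $I+s\fl_j$ adds $s$ times row $j$ to row $j+1$. It either
preserves $\Delta_A$ or turns it into $\Delta_A+s\Delta_{A'}$, with
$\Sigma A'=\Sigma A-1$. By \eqref{eq:signs}, applied to $\exp(t\fn)$, there is no
cancellation when $st\ge0$ and $t\neq0$. By \eqref{eq:criterion}, $G$ maps each
of the quadrants $\{s\ge0,\,t>0\}$ and $\{s\le0,\,t<0\}$ into a single open cell.
Therefore
\[
z^+=(z\acute a_j)^+=z\acute a_j\grave\rho^{-1}=z\grave\sigma^{-1},\qquad
z^-=(z\grave a_j)^-=z\grave a_j\acute\rho^{-1}=z\acute\sigma^{-1}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{theo:main}}
\label{sect:proof}

Fix $w=(\sigma_1,\ldots,\sigma_\ell)$, and put $d=\dim(w)$ and
$\sigma_0=\sigma_{\ell+1}=\eta$. Define
\[
z_0=1,\qquad y_i=\acute\eta\,\hat\sigma_1\cdots\hat\sigma_i,\qquad
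z_{i+1}=y_i\acute\sigma_{i+1}\qquad(0\le i\le\ell).
\]
Then $z_i$ lies over $\eta\sigma_i$ and, since $\grave\eta^{-1}=\acute\eta$,
\begin{equation}
\label{eq:match}
z_i\grave\sigma_i^{-1}=y_i=z_{i+1}\acute\sigma_{i+1}^{-1}
\qquad(0\le i\le\ell).
\end{equation}
The first and last cells are points: $\Bru_{z_0}=\{1\}$ and
$\Bru_{z_{\ell+1}}=\{q_w\}$.

Let $\Gamma\in\cL_n[w]$ have singular set $\{t_1<\cdots<t_\ell\}$, and put
$t_0=0$, $t_{\ell+1}=1$. If $\Gamma(t_i)\in\Bru_{z_i}$, then $\Gamma$ lies in
$\Bru_{y_i}$ on $(t_i,t_{i+1})$, by Lemma~\ref{lemma:sides}. By the same lemma,
the cell $\Bru_z$ containing $\Gamma(t_{i+1})$ satisfies
$z\acute\sigma_{i+1}^{-1}=y_i$. By induction,
\begin{equation}
\label{eq:cells}
\Gamma(t_i)\in\Bru_{z_i}\qquad(0\le i\le\ell+1).
\end{equation}
In particular, $\cL_n[w]\subseteq\cL_n(q_w)$.

The main step concerns curves whose singular times are fixed. Let $\cM$ be the
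space of arcs $\Gamma$ on $[0,\ell+1]$ with $\Gamma(i)\in\Bru_{z_i}$ at each
integer $i$, and $\Gamma(t)\in\Bru_\eta$ at all other times.

\begin{lemma}
\label{lemma:glue}
Let $K_i=[i-\frac23,i+\frac23]\cap[0,\ell+1]$. The restriction map
\[
\cM\longrightarrow\prod_{i=0}^{\ell+1}\cA(z_i;K_i,i)
\]
has a continuous left inverse. Consequently, $\cM$ is nonempty and contractible.
\end{lemma}

\begin{proof}
On each overlap $K_i\cap K_{i+1}=[i+\frac13,i+\frac23]$, fix a smooth function
$\chi_i$ with values in $[0,1]$, equal to $0$ near the left end and to $1$ near
the right end.

Let $(\Gamma_0,\ldots,\Gamma_{\ell+1})$ belong to the product. By
Lemma~\ref{lemma:sides} and \eqref{eq:match}, both $\Gamma_i$ and $\Gamma_{i+1}$
map $K_i\cap K_{i+1}$ into the open cell $\Bru_{y_i}$. Let $\beta^{i,-}$ and
$\beta^{i,+}$ be their respective coefficients there, in the chart
$\varphi_{y_i}$. Since $\Up^1$ acts in this chart by left translations, it does
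not change coefficients.

Set $U_0=I$ and suppose that $U_i\in\Up^1$ has been defined. Let
$\Lambda_i:K_i\cap K_{i+1}\to\Bru_{y_i}$ be the arc which starts at
$U_i\cdot\Gamma_i(i+\frac13)$ and has coefficients
\[
(1-\chi_i)\,\beta^{i,-}+\chi_i\,\beta^{i,+}.
\]
It exists on the whole overlap because \eqref{eq:ode} is linear. Let $U_{i+1}$
be the unique element of $\Up^1$ such that
\[
U_{i+1}\cdot\Gamma_{i+1}(i+\tfrac23)=\Lambda_i(i+\tfrac23).
\]
By uniqueness of solutions of \eqref{eq:ode}, the arc $\Lambda_i$ agrees with
$U_i\cdot\Gamma_i$ near the left end of the overlap and with
$U_{i+1}\cdot\Gamma_{i+1}$ near the right end, on intervals which depend only on
$\chi_i$. Therefore
\[
\Gamma(t)=\begin{cases}
U_i\cdot\Gamma_i(t), & |t-i|\le\frac13,\\
\Lambda_i(t), & t\in K_i\cap K_{i+1},
\end{cases}
\]
is an arc of class $H^r$ which depends continuously on the data. It belongs to
$\cM$, because $\Up^1$ preserves every cell. If the $\Gamma_i$ are the
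restrictions of one element of $\cM$, then $\beta^{i,-}=\beta^{i,+}$, every
$U_i$ equals $I$, and $\Gamma$ is that element.

Thus $\cM$ is a retract of the product, which is nonempty and contractible by
Lemma~\ref{lemma:arcs}.
\end{proof}

We next give local equations for the stratum; they are the ones used in
\cite{GS1}. Write $f_i=f_{z_i}$ and $g_i=g_{z_i}$ for $i\in\range{\ell}$.

\begin{lemma}
\label{lemma:local}
For each $\Gamma_0\in\cL_n[w]$ there are an open neighborhood
$\cW\subseteq\cL_n(q_w)$ and compact intervals $J_1<\cdots<J_\ell$ in $(0,1)$
with the following properties. Every $\Gamma\in\cW$ maps $J_i$ into $\cU_{z_i}$,
and $g_i\circ\Gamma$ has a unique zero $\tau_i(\Gamma)$ in $J_i$. This zero is
interior to $J_i$ and continuous in $\Gamma$. The map
\[
F:\cW\to\RR^d,\qquad
F(\Gamma)=\bigl(f_i(\Gamma(\tau_i(\Gamma)))\bigr)_{i\in\range{\ell}},
\]
has zero set $\cW\cap\cL_n[w]$, and on this set the $\tau_i$ are the singular
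times.
\end{lemma}

\begin{proof}
Let $t_0,\ldots,t_{\ell+1}$ be as in \eqref{eq:cells} for $\Gamma_0$. Choose
disjoint compact intervals $J_0,\ldots,J_{\ell+1}$ such that $J_i$ is a
neighborhood of $t_i$ in $[0,1]$ and $\Gamma_0[J_i]\subset\cU_{z_i}$. If $\cW$
is small, every $\Gamma\in\cW$ satisfies the same inclusions and lies in
$\Bru_\eta$ outside these intervals. Moreover, for $i\in\range{\ell}$, the
function $g_i\circ\Gamma$ has opposite signs at the ends of $J_i$. It is strictly
increasing by \eqref{eq:increasing}, so its zero is unique and continuous in
$\Gamma$. By Lemma~\ref{lemma:single}, $\sing(\Gamma)$ misses $J_0$ and
$J_{\ell+1}$. By Lemma~\ref{lemma:limit}, after shrinking $\cW$, it meets each of
$J_1,\ldots,J_\ell$.

If $F(\Gamma)=0$, then $\Gamma(\tau_i(\Gamma))\in\Bru_{z_i}$. There are no other
singular times, by Lemma~\ref{lemma:single}, so the itinerary is $w$. Conversely,
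a curve $\Gamma\in\cW$ of itinerary $w$ has exactly $\ell$ singular times, so the
$i$-th one lies in $J_i$. At that time $f_i\circ\Gamma$ and $g_i\circ\Gamma$
vanish, by \eqref{eq:cells}. Hence it equals $\tau_i(\Gamma)$, and $F(\Gamma)=0$.
\end{proof}

Let $T$ be the open simplex of tuples $\tau$ with
$0=\tau_0<\tau_1<\cdots<\tau_{\ell+1}=1$. To see that the equations above are
independent, we use the adjoint equation, as is customary in control theory.

\begin{lemma}
\label{lemma:submersion}
For $\tau\in T$, the map
\[
E_\tau:\bH\to(\Spin_{n+1})^{\ell+1},\qquad
E_\tau(\Gamma)=(\Gamma(\tau_1),\ldots,\Gamma(\tau_{\ell+1})),
\]
is a $C^1$ submersion, smooth if $r\ge2$. Its derivative is continuous in
$(\tau,\Gamma)$, and locally Lipschitz in $\Gamma$ uniformly in $\tau$.
\end{lemma}

\begin{proof}
We compute with matrices, omitting $\Pi$. The solution $\Gamma$ depends smoothly
on $\kappa$, as a map $L^1\to C^0$ and as a map $H^{r-1}\to H^r$. For $r\ge2$,
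the map $\xi\mapsto\kappa$ is smooth on $H^{r-1}$. For $r=1$, it is
differentiable with Lipschitz derivative as a map $L^2\to L^1$, because $\psi'$
and $\psi''$ are bounded. By variation of constants, the derivative
$\dot\Gamma$ of $\Gamma$ in the direction $v\in\bH$ satisfies
\[
\dot\Gamma(t)\,\Gamma(t)^{-1}
=\int_0^t\sum_{j\in\range{n}}\psi'(\xi_j)\,v_j\;\Gamma\fa_j\Gamma^{-1}\,ds .
\]
By the Cauchy--Schwarz inequality, this operator is norm continuous in $t$.
This proves the regularity claims.

Suppose the derivative of $E_\tau$ at $\Gamma$ is not surjective. Then there are
skew-symmetric matrices $C_1,\ldots,C_{\ell+1}$, not all zero, such that
$\sum_i\langle C_i,\dot\Gamma(\tau_i)\Gamma(\tau_i)^{-1}\rangle=0$ for all $v$,
in the trace inner product. Let $C_i$ be the last nonzero one, and let $v$ range
over the smooth functions supported in $(\tau_{i-1},\tau_i)$. Since $\psi'>0$,
the skew-symmetric matrix $P=\Gamma^{-1}C_i\Gamma$ has zero subdiagonal
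throughout this interval. It satisfies $P'=[P,\sum_j\kappa_j\fa_j]$.

Assume that $P_{a,b}\equiv0$ on the interval whenever $|a-b|\le k$, where
$k\ge1$. For $1\le b\le n-k$, the $(b+k,b)$ entry of the equation for $P'$ reads
\[
0=\kappa_{b+k}\,P_{b+k+1,b}-\kappa_{b-1}\,P_{b+k,b-1},
\]
where the last term is absent for $b=1$. Taking $b=1,2,\ldots$ in turn gives
$P_{b+k+1,b}\equiv0$. By induction on $k$ we get $P\equiv0$, which contradicts
$C_i\neq0$.
\end{proof}

In particular, $\cL_n(q_w)$ is a $C^1$ submanifold of $\bH$, smooth if $r\ge2$.
Our last lemma is the usual final step in the construction of tubular
neighborhoods (compare \cite[Chapter~IV]{Lang}).

\begin{lemma}
\label{lemma:shrink}
Let $M$ be a subset of a metric space $X$. Let $\Phi$ map a neighborhood of
$M\times\{0\}$ in $M\times\RR^d$ to $X$, with $\Phi(p,0)=p$. If $\Phi$ is an open
embedding near each point $(p,0)$, then there is a continuous
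$\delta:M\to(0,1]$ such that $(p,x)\mapsto\Phi(p,\delta(p)x)$ is an open
embedding of $M\times\BB^d$.
\end{lemma}

\begin{proof}
Use the maximum metric on $M\times\RR^d$. Let $\epsilon(p)\in(0,1]$ be the largest
radius, not exceeding $1$, of an open ball about $(p,0)$ on which $\Phi$ is an
open embedding. The function $\epsilon$ is $1$-Lipschitz, so
\[
W=\{(p,x)\mid |x|<\epsilon(p),\
\operatorname{dist}(\Phi(p,x),p)<\epsilon(p)/2\}
\]
is an open neighborhood of $M\times\{0\}$. Suppose $(p,x),(p',x')\in W$ have the
same image, with $\epsilon(p')\le\epsilon(p)$. Both points lie in the ball of
radius $\epsilon(p)$ about $(p,0)$, so they are equal. Thus $\Phi|_W$ is an open
embedding. Let $\delta(p)$ be the minimum of $1$ and the distance from $(p,0)$ to
the complement of $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
The inclusion $\cL_n[w]\subseteq\cL_n(q_w)$ was obtained in \eqref{eq:cells}.
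By Lemma~\ref{lemma:local}, the singular times define a continuous map
$\tau:\cL_n[w]\to T$.

\emph{Contractibility.}
Choose smooth diffeomorphisms $h_\tau:[0,\ell+1]\to[0,1]$ with
$h_\tau(i)=\tau_i$, depending continuously on $\tau\in T$. This can be done
locally in $\tau$ by adding small multiples of bump functions, and then globally
by a partition of unity, as the conditions on $h_\tau$ are convex. The map
\[
T\times\cM\to\cL_n[w],\qquad(\tau,\Gamma)\mapsto\Gamma\circ h_\tau^{-1},
\]
is a homeomorphism, with inverse
$\Gamma\mapsto(\tau(\Gamma),\Gamma\circ h_{\tau(\Gamma)})$.
By Lemma~\ref{lemma:glue}, $\cL_n[w]$ is nonempty and contractible.
It is also a topological manifold: by Lemma~\ref{lemma:local}, the image of
$\{\tau\}\times\cM$ is open in the $C^1$ manifold
$E_\tau^{-1}[\Bru_{z_1}\times\cdots\times\Bru_{z_{\ell+1}}]$.

\emph{The collar.}
We lift straight lines through a submersion, following Ehresmann
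\cite{Ehresmann}. Regard $\Lo^1$ as a Euclidean space through its entries.
On the open set of pairs $(\tau,\Gamma)\in T\times\bH$ where it makes sense, put
\[
G_\tau(\Gamma)=\Bigl(\bigl(f_i(\Gamma(\tau_i))\bigr)_i,\
\bigl(g_i(\Gamma(\tau_i))\bigr)_i,\ \varphi_{q_w}^{-1}(\Gamma(1))\Bigr)
\in\RR^d\times\RR^\ell\times\Lo^1 .
\]
By Lemma~\ref{lemma:submersion}, the derivative $D$ of $G_\tau$ at $\Gamma$ is
surjective. For $x\in\RR^d$, the vector field
\[
V_{\tau,x}(\Gamma)=D^\ast(DD^\ast)^{-1}(x,0,0)
\]
is jointly continuous, and locally Lipschitz in $\Gamma$, locally uniformly in
$(\tau,x)$. Its time-one map $\phi_{\tau,x}(\Gamma)$ is therefore defined and
continuous on an open set of triples $(\tau,x,\Gamma)$ containing those with
$x=0$. This map adds $(x,0,0)$ to $G_\tau$, and its inverse is $\phi_{\tau,-x}$.

Define $\Phi(\Gamma,x)=\phi_{\tau(\Gamma),x}(\Gamma)\in\cL_n(q_w)$ on a
neighborhood of $\cL_n[w]\times\{0\}$ in $\cL_n[w]\times\RR^d$; clearly
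$\Phi(\Gamma,0)=\Gamma$. Given $\Gamma_0\in\cL_n[w]$, take $\cW$, $\tau$ and $F$
from Lemma~\ref{lemma:local}. The same formula defines a continuous map $\Psi$
from a neighborhood of $(\Gamma_0,0)$ in $\cW\times\RR^d$ to $\cW$. By the
uniqueness of the zeros $\tau_i$, near $(\Gamma_0,0)$ we have
\[
\tau(\Psi(\Gamma,x))=\tau(\Gamma),\qquad
F(\Psi(\Gamma,x))=F(\Gamma)+x,\qquad
\Psi(\Psi(\Gamma,x),-x)=\Gamma .
\]
Since the zero set of $F$ is $\cW\cap\cL_n[w]$, the map
$\Gamma\mapsto(\Psi(\Gamma,-F(\Gamma)),F(\Gamma))$ is a continuous two-sided
local inverse of $\Phi$, defined near $\Gamma_0$ in $\cL_n(q_w)$.
Lemma~\ref{lemma:shrink} now provides the collar, and item~1 is proved.

\emph{Differentiability.}
Let $r\ge2$. As $H^r\subset C^{r-1}$, the evaluation
$(\Gamma,t)\mapsto\Gamma(t)$ is of class $C^{r-1}$, and \eqref{eq:increasing}
holds at every point. By the implicit function theorem, the $\tau_i$ and $F$ are
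of class $C^{r-1}$. Let $\Gamma\in\cW$ and $x\in\RR^d$. The vector
$V_{\tau(\Gamma),x}(\Gamma)$ is tangent to $\cL_n(q_w)$. In this direction each
$\tau_i$ has derivative $0$, so $F$ has derivative $x$. Thus $F$ is a submersion,
and $\cL_n[w]$ is an embedded $C^{r-1}$ submanifold of codimension $d$.

Finally, let $r\ge3$. The germ of $F$ at a point of $\cL_n[w]$ does not depend on
the choice of $\cW$ and of the $J_i$. Orthonormalizing the gradients of its
components thus gives a global $C^1$ frame $\nu_1,\ldots,\nu_d$ for the normal
bundle of $\cL_n[w]$ in the Riemannian manifold $\cL_n(q_w)$. The normal
exponential map $(\Gamma,x)\mapsto\exp_\Gamma(\sum_kx_k\nu_k(\Gamma))$ is of
class $C^1$, with invertible derivative at each point $(\Gamma,0)$. By the
inverse function theorem and Lemma~\ref{lemma:shrink}, it yields a tubular
neighborhood fibred by normal balls.
\end{proof}

\section{Final remarks}
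\label{sect:final}

Two ingredients of the proof in \cite{GS1} come out of the present one as
by-products. For the empty word, Lemma~\ref{lemma:glue} gives the
contractibility of the space of convex curves, a result which goes back to
Anisov \cite{Anisov}. Also, the intervals $J_i$ in the proof of
Lemma~\ref{lemma:local} may be taken arbitrarily short, and the argument which
locates $\sing(\Gamma)$ works for any fixed endpoints. Hence the singular set is
continuous in the Hausdorff metric, which is Theorem~1 of \cite{GS1}.

The longer proof gives information that ours does not: it parametrizes the set of
possible tuples $(\Gamma(t_1),\ldots,\Gamma(t_\ell))$ and shows that it is a
cell. Nor have we discussed the adjacency of strata, for which we refer to
Theorems~3 and~4 of \cite{GS1}.

\begin{thebibliography}{99}

\bibitem{AGS}
E.~Alves, V.~Goulart and N.~C. Saldanha.
Homotopy type of spaces of locally convex curves in the sphere $\mathbb{S}^3$.
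arXiv:2205.10928.

\bibitem{Anisov}
S.~S. Anisov.
Convex curves in $\mathbb{RP}^n$.
\emph{Proc. Steklov Inst. Math.}, 221:3--39, 1998.

\bibitem{Borel}
A.~Borel.
\emph{Linear Algebraic Groups}, second edition. Springer, 1991.

\bibitem{BST}
D.~Burghelea, N.~C. Saldanha and C.~Tomei.
Results on infinite-dimensional topology and applications to the structure of
the critical set of nonlinear Sturm--Liouville operators.
\emph{J. Differential Equations}, 188:569--590, 2003.

\bibitem{Ehresmann}
C.~Ehresmann.
Les connexions infinit\'esimales dans un espace fibr\'e diff\'erentiable.
In \emph{Colloque de topologie (espaces fibr\'es), Bruxelles, 1950},
pages 29--55.

\bibitem{GSold}
V.~Goulart and N.~C. Saldanha.
Combinatorialization of spaces of nondegenerate spherical curves.
arXiv:1810.08632.

\bibitem{GS0}
V.~Goulart and N.~C. Saldanha.
Locally convex curves and the Bruhat stratification of the spin group.
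\emph{Israel J. Math.}, 242, 2021. arXiv:1904.04799.

\bibitem{GS1}
V.~Goulart and N.~C. Saldanha.
Stratification of spaces of locally convex curves by itineraries.
arXiv:1907.01659.

\bibitem{GScw}
V.~Goulart and N.~C. Saldanha.
A CW complex homotopy equivalent to spaces of locally convex curves.
arXiv:2112.14539.

\bibitem{Lang}
S.~Lang.
\emph{Fundamentals of Differential Geometry}. Springer, 1999.

\bibitem{Little}
J.~A. Little.
Nondegenerate homotopies of curves on the unit 2-sphere.
\emph{J. Differential Geometry}, 4:339--348, 1970.

\bibitem{Loewner}
C.~Loewner.
On totally positive matrices.
\emph{Math. Z.}, 63:338--340, 1955.

\bibitem{Saldanha}
N.~C. Saldanha.
The homotopy type of spaces of locally convex curves in the sphere.
\emph{Geom. Topol.}, 19:1155--1203, 2015.

\bibitem{SS}
N.~C. Saldanha and B.~Shapiro.
Spaces of locally convex curves in $\mathbb{S}^n$ and combinatorics of the group
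$B^+_{n+1}$.
\emph{J. Singul.}, 4:1--22, 2012.

\end{thebibliography}

\end{document}
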